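\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the mapping cone calculus for gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{gentle algebra, derived category, string and band complexes, mapping cone}

\begin{abstract}
\c{C}anak\c{c}\i, Pauksztello and Schroll determined the mapping cones of the standard basis morphisms between string and band complexes over a gentle algebra. We give a short proof of their theorem by changing basis over a product of triangular matrix algebras. It covers infinite strings, overlaps longer than a band, powers of bands and the band scalars.
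\end{abstract}

\maketitle

\section*{Introduction}

There are few algebras whose derived categories allow objects, morphisms and triangles all to be computed by hand. Gentle algebras are among them. They originate in tilting theory \cite{AS}, and they also describe Fukaya categories of surfaces \cite{HKK}.

Let $\Lambda$ be a gentle algebra. Bekkert and Merklen \cite{BM} showed that the indecomposable objects of $\Db(\Lambda)$ are the string complexes $P_\sigma$ and the band complexes $B_{\sigma,\lambda,q}$. We write $Q_\sigma$ for either $P_\sigma$ or $B_{\sigma,\lambda}=B_{\sigma,\lambda,1}$. Arnesen, Laking and Pauksztello \cite{ALP} found the \emph{standard basis} of $\Hom(Q_\sigma,Q_\tau)$, whose elements are represented by graph maps, single maps and double maps.

The cones of these maps were computed by \c{C}anak\c{c}\i, Pauksztello and Schroll \cite{CPS}, by examining the possible local shapes of the unfolded diagrams. Their addendum \cite{Addendum} uses a further case analysis, with repeated cancellation, for overlaps longer than a band. It also treats cones whose word is a power of a band; for positive characteristic see \cite[\S 3.5]{Opper}. Building on this calculus, Opper, Plamondon and Schroll \cite{OPS} extended it to graded algebras and interpreted it as the resolution of a crossing of curves. Related cone formulas appear in \cite[\S 6.3]{Christ}.

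In this article we give a new proof of the theorem of \cite{CPS}, with the corrections of \cite{Addendum} included. We state it for the three kinds of map at once. In the notation of \cite{CPS}, choose a component $p$ of the map, and cut $\sigma$ and $\tau$ at its source and target, as marked:
\[
\begin{array}{l|l|l|l}
 & \sigma & \tau & p\\ \hline
\text{graph map} & \beta\sigma_L\mid\rho\sigma_R\alpha & \delta\tau_L\mid\rho\tau_R\gamma & \text{a trivial path}\\
\text{single map} & \beta\sigma_L\mid\sigma_R\alpha & \delta\tau_L\mid\tau_R\gamma & \text{the only component; } \sigma_R=pf_R,\ \ov{\tau_R}=f_Lp\\
\text{double map} & \beta\sigma_L\mid\sigma_C\sigma_R\alpha & \delta\tau_L\mid\tau_C\tau_R\gamma & \text{the component } f_L
\end{array}
\]
A string is thereby written as $\sigma=\sigma'\sigma''$, and a band is read as a closed walk starting at the cut.

\begin{introtheorem}[\cite{CPS,Addendum}]
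Let $f\colon Q_\sigma\to Q_\tau$ be a graph, single or double map representing a standard basis element. Its mapping cone $M_f$ is isomorphic in $\Db(\Lambda)$ to the following complex, in whose words arrows are to be cancelled against their inverses.
\begin{enumerate}
\item $P_{\sigma'p\ov{\tau'}}\oplus P_{\ov{\tau''}\,\ov p\,\sigma''}$, if $\sigma$ and $\tau$ are (possibly infinite) strings.
\item $P_{\sigma'p\,\ov\tau\,\ov p\,\sigma''}$, if $\sigma$ is a string and $\tau$ is a band.
\item $P_{\ov{\tau''}\,\ov p\,\sigma p\ov{\tau'}}$, if $\sigma$ is a band and $\tau$ is a string.
\item $B_{\sigma p\,\ov\tau\,\ov p,\ \varepsilon\lambda\mu^{-1}}$, if $(\sigma,\lambda)$ and $(\tau,\mu)$ are bands, with $m$ and $n$ letters. Here $\varepsilon=-1$ for single and double maps, and $\varepsilon=(-1)^{\min(k+1,m,n)-1}$ for a graph map whose overlap has $k$ letters.
\end{enumerate}
\end{introtheorem}

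After cancellation, the two words in (1) are those in the boxes of the graphical calculus of \cite{CPS}:
\[
\begin{array}{lll}
\beta\sigma_L\ov{\tau_L}\,\ov\delta, & \ov\gamma\,\ov{\tau_R}\sigma_R\alpha & \text{for a graph map,}\\[2pt]
\beta\sigma_Lp\,\ov{\tau_L}\,\ov\delta, & \ov\gamma f_Lpf_R\alpha & \text{for a single map,}\\[2pt]
\beta\sigma_Lf_L\ov{\tau_L}\,\ov\delta, & \ov\gamma\,\ov{\tau_R}\,\ov{f_R}\sigma_R\alpha & \text{for a double map.}
\end{array}
\]
Section~\ref{sec:strings} explains how to read empty letters, and decomposes the complex in (4) when its word is a proper power. Overlaps that are infinite in both directions have no cut; they are settled in Remark~\ref{rem:infinite}.

The proof regards $\Lambda$ as a subalgebra of a product $\Gamma$ of triangular matrix algebras. Over $\Gamma$, the identity of an indecomposable projective $\Lambda$-module splits into two halves. The cone of a single or double map is conjugate to the claimed answer by at most two elementary matrices over $\Gamma$. If such a matrix involves half an identity, we remove it using Lemma~\ref{lem:slide}, which is proved by bracketing one product in two ways. The same lemma shortens a graph map that winds around a band, and one Gaussian elimination then gives its cone. Empty letters need no separate treatment, and the resulting words are automatically homotopy strings or powers of bands. The only outside result used to compute the cones is the periodicity theorem of Fine and Wilf.

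Two ideas are borrowed. The embedding $\Lambda\subseteq\Gamma$ is, up to extra factors $\kk$, the normalization used by Burban and Drozd \cite[\S 2]{BD}. Lemma~\ref{lem:slide} is an algebraic form of the sliding of a crossover arrow, introduced by Hanselman, Rasmussen and Watson \cite{HRW} and developed in \cite{Zibrowius,KWZ}. We arrange that there is only ever one arrow, so their algorithm for interacting arrows is not needed.

The precise statements and their proofs are in Sections~\ref{sec:graph}--\ref{sec:quasi}.

\begin{convention}
The field $\kk$ is algebraically closed. We work with left modules, and $fg$ means $f$ followed by $g$. Thus $P(x)=\Lambda e_x$, $\Hom(P(x),P(y))=e_x\Lambda e_y$, and composition is multiplication.
\end{convention}

\section{Background}

\subsection{The homotopy category and mapping cones}

We compute with complexes of finitely generated projective modules up to homotopy. The cone $M_f$ of a chain map $f\colon X\to Y$ has terms $X^{i+1}\oplus Y^i$ and differential $-d_X+f+d_Y$. Its isomorphism class is unchanged if $f$ is replaced by a homotopic map or by a nonzero scalar multiple.

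\subsection{Gentle algebras}

A finite-dimensional algebra $\Lambda=\kk Q/I$ is \emph{gentle} if the following hold. The ideal $I$ is generated by paths of length two. Every vertex has at most two incoming and at most two outgoing arrows. Every arrow has, at either end, at most one continuation in $I$ and at most one outside $I$.

These conditions allow us to give each vertex two \emph{sides} and to attach each end of an arrow to one of them, so that
\begin{itemize}
\item each side has at most one incoming and at most one outgoing arrow;
\item two consecutive arrows have nonzero product exactly when they meet at the same side.
\end{itemize}
As $\Lambda$ is finite-dimensional, the arrows arrange the sides into disjoint finite chains. We order the chains so that the nontrivial nonzero paths in $e_x\Lambda e_y$ correspond to the pairs $h<h'$, with $h$ a side of $x$ and $h'$ a side of $y$. Let $\Gamma$ be the algebra spanned by the matrix units $E_{hh'}$ with $h\le h'$. Sending such a path to $E_{hh'}$, and $e_x$ to the sum of the $E_{hh}$ over the two sides of $x$, embeds $\Lambda$ in $\Gamma$. The two algebras have the same radical.

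Consider a graded module given as a direct sum of modules $P(x)$, with finitely many in each degree. We call the summands \emph{nodes}. A node $P(x)$ has two \emph{ports} $a$ and $a^*$, one for each side of $x$. We write $a\le b$, $a<b$ or $a\sim b$ when the sides of the ports $a$ and $b$ satisfy $\le$, $<$ or $=$. Matrices over $\Gamma$ indexed by the nodes are combinations of matrix units $[a,b]$, with $a\le b$, and
\begin{equation}\label{eq:units}
[a,b][b,c]=[a,c],\qquad [a,b][e,c]=0\quad\text{if } b\ne e.
\end{equation}
If $a<b$ then $[a,b]$ is a path, and so is a map of $\Lambda$-modules. If $a\sim b$ then $[a,b]+[a^*,b^*]$ is the identity map from one node to the other.

Let $d$ be a differential with entries in the radical, and let $g$ be an invertible matrix over $\Gamma$ of degree zero. Then $d^g=g^{-1}dg$ also has entries in the radical, so it is again a differential over $\Lambda$. If $g$ is an automorphism over $\Lambda$, then it is an isomorphism from the complex with differential $d$ to the complex with differential $d^g$.

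\subsection{String and band complexes}\label{sec:strings}

To deal with the ends of strings, add a new least and a new greatest element to each chain of sides. A \emph{phantom} is a port with one of these new sides, belonging to a zero summand. We put $[a,b]=0$ if $a$ or $b$ is a phantom. The rules \eqref{eq:units} remain valid, since no phantom lies between two ordinary ports.

\begin{definition}
A \emph{diagram} consists of nodes and phantoms, together with a partition of all their ports into \emph{letters} $a\to a'$, where $a<a'$ and $\deg a'=\deg a+1$. Such a letter \emph{leaves} $a$ and \emph{enters} $a'$, and it carries a coefficient $s\in\kk^*$. The complex of the diagram has differential $d=\sum s[a,a']$, summed over the letters.
\end{definition}

Since no port is used twice, $d^2=0$. Each connected component is a line or a cycle, and travelling along it we read a word in direct and inverse paths. Two letters of such words are regarded as equal if they run from the same side to the same side.

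The conditions on consecutive letters of a homotopy string \cite[\S 2.1]{ALP} say exactly that they use different ports of the node between them. So string and band complexes are complexes of diagrams, once each unused port has been joined to a phantom. For a map $X\to Y$ we always do this as follows:
\begin{center}
\emph{the added letter leaves an unused port of $X$, and enters an unused port of $Y$.}
\end{center}
These are the empty letters of \cite{CPS}. Cancelling arrows in a word means merging consecutive letters that meet at the same side: $(h,h')(h',h'')$ becomes $(h,h'')$, and disappears if $h=h''$. In the Theorem, letters with a phantom take part in this process and are erased afterwards. A word with no nodes left gives the zero complex.

The \emph{weight} of a letter in a word is its coefficient if the letter is direct, and the reciprocal of its coefficient if it is inverse. By rescaling nodes, a line with word $\sigma$ gives $P_\sigma$ whatever its coefficients are. Likewise a cycle gives a complex $B_{\sigma,\lambda}$ that depends only on its graded word $\sigma$ and on the product $\lambda$ of its weights, called its \emph{scalar}. Reversing a cycle inverts its scalar. For degree reasons a cycle has equally many direct and inverse letters, so its length is even.

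The word of a cycle is $\theta^r$ for some homotopy band $\theta$. Collecting the $r$ copies of each node of $\theta$ turns $B_{\theta^r,\nu}$ into the band complex of $\theta$ with the companion matrix of $t^r-\nu$ in place of a scalar. Recall that $B_{\theta,\zeta,q}$ is the band complex with a Jordan block of size $q$ and eigenvalue $\zeta$. Hence
\begin{equation}\label{eq:power}
B_{\theta^r,\nu}\cong\bigoplus_{\zeta^r=\nu}B_{\theta,\zeta,q},
\end{equation}
where $q=1$ in characteristic zero, and otherwise $q$ is the largest power of the characteristic dividing $r$.

It therefore suffices to identify each cone with the complex of a diagram. Its nodes will keep their degrees in the cone, and its infinite tails will be tails of $\sigma$ or $\tau$. The resulting string and band complexes are indecomposable by \cite[Thm.~3]{BM}.

\subsection{The standard basis}

Let $X=Q_\sigma$ and $Y=Q_\tau$. If $\sigma$ is a band, let $m$ be its length and $\lambda$ its scalar; if it is a string, put $m=\infty$. Define $n$ and $\mu$ for $\tau$ in the same way. By \cite[Thm.~3.15]{ALP}, a basis of $\Hom_{\Db(\Lambda)}(X,Y)$ consists of the graph maps, the singleton single and double maps, and the homotopy classes determined by the quasi-graph maps. We restate their definitions \cite[\S 1.4]{CPS} in terms of ports.

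\subsubsection{Graph maps}\label{sec:graphdef}

Let $a\sim b$ be ports, and let $a'$ and $b'$ be the other ports of their letters. Write $a\prec b$ if one of the following \emph{endpoint conditions} holds:
\begin{itemize}
\item[(G1)] the letters leave $a$ and $b$, and $a'<b'$;
\item[(G2)] the letters enter $a$ and $b$, and $a'<b'$;
\item[(G3)] the first letter leaves $a$ and the second enters $b$.
\end{itemize}
Given ports $a_0\sim b_0$, we unfold the components containing them as follows:
\[
\xymatrix@R=8pt@C=34pt{
\cdots\ u_{-1} \ar@{-}[r]^-{\sigma_0} & u_0 \ar@{-}[r]^-{\sigma_1} & u_1 \ar@{.}[r] & u_k \ar@{-}[r]^-{\sigma_{k+1}} & u_{k+1}\ \cdots\\
\cdots\ v_{-1} \ar@{-}[r]_-{\tau_0} & v_0 \ar@{-}[r]_-{\tau_1} & v_1 \ar@{.}[r] & v_k \ar@{-}[r]_-{\tau_{k+1}} & v_{k+1}\ \cdots
}
\]
The node $u_j$ has left port $a_j^*$ and right port $a_j$, and the node $v_j$ has left port $b_j^*$ and right port $b_j$. On a band the numbering is periodic. The requirement $a_0\sim b_0$ is the compatible orientation of \cite{CPS}. Let $s_j$ and $t_j$ be the weights of $\sigma_j$ and $\tau_j$.

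Suppose that $\deg a_0=\deg b_0$, that $\sigma_j=\tau_j$ for $1\le j\le k$, and that $a_k\prec b_k$. Choose $c_0\in\kk^*$ and define the other $c_j$ by
\begin{equation}\label{eq:scalars}
s_jc_j=c_{j-1}t_j.
\end{equation}
Define maps $f_j\colon u_j\to v_j$ by
\begin{equation}\label{eq:rungs}
f_j=c_j[a_j^*,b_j^*]+c_j[a_j,b_j]\quad(0\le j\le k),\qquad
f_{k+1}=\begin{cases}c_{k+1}[a_{k+1}^*,b_{k+1}^*]&\text{in (G1), (G2),}\\ 0&\text{in (G3).}\end{cases}
\end{equation}
By \eqref{eq:scalars}, the squares between consecutive maps commute. If also $a_0^*\prec b_0^*$, put $f_{-1}=c_{-1}[a_{-1},b_{-1}]$, or $f_{-1}=0$ in case (G3). For $a_0$ in $X$ and $b_0$ in $Y$, the sum $f_{-1}+\dots+f_{k+1}$ is the \emph{graph map} with overlap $\rho=\sigma_1\cdots\sigma_k$. For two infinite strings we allow $k=\infty$, and then omit everything that refers to the right end of the overlap.

\subsubsection{Single and double maps}\label{sec:singledef}

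Let $a\to a'$ be a letter of $X$ and $b\to b'$ a letter of $Y$. Rescale nodes so that both have coefficient $1$. Up to a scalar, a \emph{single map} is a nonzero map of degree zero of the form $[a,b']$ with $a<b'$. It is \emph{singleton} if $b<a$ and $b'<a'$. Up to a scalar, a \emph{double map} is a map of degree zero of the form $[a,b]+[a',b']$, with $a<b$, $a'<b'$ and both terms nonzero. It is \emph{singleton} if $b<a'$.

\subsubsection{Quasi-graph maps}\label{sec:quasidef}

A \emph{quasi-graph map} $X\rightsquigarrow\Sigma^{-1}Y$ is given by ports $a_0\sim b_0$ of $X$ and $Y$ with $\deg a_0=\deg b_0+1$, such that
\[
\sigma_j=\tau_j\quad(1\le j\le k),\qquad b_0^*\prec a_0^*,\qquad b_k\prec a_k.
\]
Let $(x,y)$ be one of the pairs $(a_j^*,b_j^*)$ or $(a_j,b_j)$ with $0\le j\le k$, and put
\[
\partial[x,y]=d_X[x,y]+[x,y]d_Y.
\]
Write $a\to a'$ and $b\to b'$ for the letters at $x$ and $y$. If $(x,y)$ is $(a,b)$ or $(a',b')$, then $\partial[x,y]$ is a single map with $b\le a<b'\le a'$. Otherwise $(x,y)=(a',b)$, and it is a double map with $b\sim a'$.

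These maps are the \emph{representatives} of the quasi-graph map; compare \cite[Prop.~4.8]{ALP}. They are homotopic up to nonzero scalars, because $\partial[a_j^*,b_j^*]+\partial[a_j,b_j]$ is null-homotopic and $\partial[a_{j-1},b_{j-1}]$ is proportional to $\partial[a_j^*,b_j^*]$.

\begin{remark}\label{rem:infinite}
An overlap that is infinite in both directions gives a basis element only in two situations; see \cite[\S 1.2]{Addendum}. A graph map of this kind is an isomorphism, so its cone is zero. A quasi-graph map of this kind has $X=B_{\sigma,\lambda}$ and $Y=\Sigma X$, and is represented by the single map along one letter. Its cone consists of two copies of $\Sigma X$ with a Jordan block on that letter, so it is $\Sigma B_{\sigma,\lambda,2}$. We exclude these overlaps from now on.
\end{remark}

\section{Mapping cones of graph maps}\label{sec:graph}

We keep the notation of Section~\ref{sec:graphdef}.

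\begin{theorem}\label{thm:graph}
Let $f\colon X\to Y$ be a graph map and put $l=\min(k+1,m,n)$. Then $M_f$ is homotopy equivalent to the complex of the following diagram. Delete the nodes $u_j$ and $v_j$ for $0\le j<l$, together with their letters, and join
\begin{enumerate}
\item $b_{-1}$ to $b_l^*$, if $\sigma$ is a band and $l=m$;
\item $a_{-1}$ to $a_l^*$, if $\tau$ is a band and $l=n$;
\item $a_{-1}$ to $b_{-1}$, and $a_l^*$ to $b_l^*$, otherwise.
\end{enumerate}
For two bands the resulting cycle, read along $\sigma$ and against $\tau$, has scalar $(-1)^{l-1}\lambda\mu^{-1}$.
\end{theorem}

This is the Theorem of the introduction for graph maps. Indeed, in its words $\sigma_j$ cancels against $\ov{\tau_j}$ for $1\le j<l$. After this, in case (3) each of $\sigma_0\ov{\tau_0}$ and $\ov{\tau_l}\sigma_l$ merges into one letter. In case (1) so does $\ov{\tau_m}\sigma_m\ov{\tau_0}$, and in case (2) so does $\sigma_0\ov{\tau_n}\sigma_n$.

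The proof needs two lemmas. In the first, the two rows of the unfolded diagram may lie in the same component, and they may pass through a node any number of times.

\begin{lemma}\label{lem:slide}
Let $(M,d)$ be the complex of a diagram, and let $a_0\sim b_0$ be distinct ports of the same degree. Suppose that $\sigma_j=\tau_j$ for $1\le j\le k<\infty$ and that $a_k\prec b_k$. For $c_0\in\kk^*$, define the $f_j$ by \eqref{eq:rungs}. Then
\[
\Phi=(1+f_1)(1+f_2)\cdots(1+f_{k+1})
\]
is an isomorphism from $(M,d^{\,1+c_0[a_0,b_0]})$ to $(M,d)$.
\end{lemma}

\begin{proof}
Put $L_j=c_j[a_j^*,b_j^*]$ and $R_j=c_j[a_j,b_j]$ for $j\le k$, and put $L_{k+1}=f_{k+1}$. Corresponding ports of the two rows are distinct, since otherwise retracing the rows would give $a_0=b_0$. So each $L_j$, $R_j$ and $f_j$ has square zero, and $\Phi$ is an automorphism over $\Lambda$. Comparing sides gives $L_jR_j=0$, and comparing degrees gives $R_{j-1}L_j=0$. Bracketing the product
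\[
(1+R_0)(1+L_1)(1+R_1)(1+L_2)\cdots(1+R_k)(1+L_{k+1})
\]
in two ways, we obtain
\[
(1+R_0)\Phi=(1+R_0+L_1)(1+R_1+L_2)\cdots(1+R_k+L_{k+1}).
\]
Each $R_{j-1}+L_j$ commutes with $d$, because the only letters at its ports are $\sigma_j$ and $\tau_j$, and their square commutes. Hence $(d^{\,1+R_0})^\Phi=d$.
\end{proof}

The second lemma is the usual Gaussian elimination, a version of which is also used in \cite{CPS}.

\begin{lemma}\label{lem:gauss}
Let $(M,d)$ be a complex with $M=U\oplus V\oplus W$ as a graded module. If the component $d_{UV}\colon U\to V$ is bijective, then $M$ is homotopy equivalent to $W$ with differential
\[
d_{WW}-d_{WV}\,d_{UV}^{-1}\,d_{UW}.
\]
\end{lemma}

\begin{proof}
We have $M=U\oplus Ud\oplus W$, so $U\oplus Ud$ is a contractible subcomplex that splits off in each degree. Modulo this subcomplex, $U$ vanishes and $v\in V$ equals $-v\,d_{UV}^{-1}d_{UW}$.
\end{proof}

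We also use the theorem of Fine and Wilf \cite[Thm.~1]{FW}: two sequences with periods $m$ and $n$ that agree in $m+n-\gcd(m,n)$ consecutive places are equal. Bands have even length, so a finite overlap of two bands satisfies
\begin{equation}\label{eq:FW}
k\le m+n-3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The duality $\Hom_\Lambda(-,\Lambda)$ takes diagrams to diagrams over $\Lambda^{\mathrm{op}}$, reversing the letters and inverting the weights. It takes $f$ to a graph map in the opposite direction, commutes with cones up to shift, and preserves the statement. So we may assume $m\le n$.

If $\tau$ is a band then $l<n$. Otherwise $m=n\le k+1$, so $\sigma_j=\tau_j$ for $1\le j<m$. Also $\sigma_m=\tau_m$, since these letters run from $a_{m-1}\sim b_{m-1}$ to $a_0^*\sim b_0^*$. The overlap would then be infinite.

Let $U$ be the sum of the $u_j$ and $V$ the sum of the $v_j$, for $0\le j<l$. Let $W$ be the sum of the other nodes of the cone. The nodes listed in $U$ and $V$ are distinct, and $v_{-1}$ and $v_l$ lie in $W$.

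\smallskip
\emph{Step 1: shortening the map.} Suppose that $\sigma$ is a band and $k\ge m$, so that $l=m$. We have $\tau_j=\sigma_j=\sigma_{j+m}$ for $1\le j\le k+1-m$. Hence the words read in $Y$ from the distinct ports $b_0$ and $b_m$ agree for $k-m$ letters, and $b_{k-m}\prec b_k$. The maps \eqref{eq:rungs} for this pair of ports are $T_j=f_j^{-1}f_{j+m}\colon v_j\to v_{j+m}$. By Lemma~\ref{lem:slide},
\[
\Phi=(1+T_1)\cdots(1+T_{k+1-m})\colon\ (Y,d_Y^{\,1+R})\longrightarrow(Y,d_Y)
\]
is an isomorphism, where $R$ is a multiple of $[b_0,b_m]$.

For $1\le j\le k+1-m$, the node $v_j$ occurs only once among $v_{-1},\dots,v_{j+m-1}$. This is clear if $\tau$ is a string. If it is a band, then $j+n\ge j+m$, and $j-n\le-2$ by \eqref{eq:FW}. Therefore
\[
(f_{-1}+\dots+f_{j+m-1})(1+T_j)=f_{-1}+\dots+f_{j+m},
\]
and so $f=(f_{-1}+\dots+f_m)\Phi$. We may thus replace $f$ by $f_{-1}+\dots+f_m$ and $d_Y$ by $d_Y^{\,1+R}$. Every term of $d_Y^{\,1+R}-d_Y$ starts at $b_0$ or $b_1^*$, and so starts in $V$. Such terms do not appear in the formula of Lemma~\ref{lem:gauss}, so we can ignore them.

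\smallskip
\emph{Step 2: elimination.} In all cases we now have $f=f_{-1}+\dots+f_l$, and $d_{UV}=\sum_{0\le j<l}f_j$ is bijective. We apply Lemma~\ref{lem:gauss}. In the products below, a letter stands for its term in $d_X$ or $d_Y$. The component $d_{WV}$ consists of those of $\tau_0$ and $\tau_l$ that enter $V$.

In case (3) we have $l=k+1$. The component $d_{WW}$ consists of the undeleted letters together with $f_{-1}$ and $f_l$. The component $d_{UW}$ consists of those of $-\sigma_0$ and $-\sigma_l$ that leave $U$. By \eqref{eq:units}, no product connects the two ends of the overlap. At the right end, the new term $\tau_lf_k^{-1}\sigma_l$ appears exactly under (G3), that is, exactly when $f_l$ is absent. Either way one letter joins $a_l^*$ to $b_l^*$, and by \eqref{eq:scalars} its weight in this direction is $c_l$. In the same way, one letter of weight $c_{-1}$ joins $a_{-1}$ to $b_{-1}$. Since $c_{-1}/c_l=\prod_{j=0}^l s_j/t_j$, the scalar for two bands is
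\[
\prod_{j=l+1}^{m-1}(-s_j)\cdot c_{-1}\cdot\prod_{j=l+1}^{n-1}t_j^{-1}\cdot c_l^{-1}=(-1)^{l-1}\lambda\mu^{-1}.
\]

In case (1), $d_{WW}$ consists of the undeleted letters of $\tau$, and $d_{UW}=f_{-1}+f_m$. The possible new terms are
\[
-\tau_0f_0^{-1}f_m\quad(\tau_0\text{ direct},\ f_m\ne0),\qquad
-\tau_mf_{m-1}^{-1}f_{-1}\quad(\tau_m\text{ inverse},\ f_{-1}\ne0).
\]
Exactly one of them occurs. If $\sigma_0=\sigma_m$ is direct, then (G2) holds at the left end, so $\tau_0$ is direct and $f_{-1}\ne0$; moreover $f_m=0$ precisely when $\tau_m$ is inverse. If $\sigma_0=\sigma_m$ is inverse, then $\tau_m$ is inverse and $f_m\ne0$; moreover $f_{-1}=0$ precisely when $\tau_0$ is direct. Either term is a letter joining $b_{-1}$ to $b_m^*$, of weight $-t_0\cdots t_m\lambda^{-1}$ by \eqref{eq:scalars}. For two bands, the scalar read against $\tau$ is therefore $-\lambda\mu^{-1}$. This is as claimed, since $l=m$ is even.
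\end{proof}

\section{Mapping cones of single and double maps}\label{sec:single}

We use the notation and normalisation of Section~\ref{sec:singledef}. Given a single or double map $f\colon X\to Y$, form a diagram $C_f$ from that of $\Sigma X\oplus Y$ by replacing the letters $a\to a'$ and $b\to b'$ with
\[
a\to b',\quad b\to a'\quad\text{(single map)},\qquad\qquad a\to b,\quad a'\to b'\quad\text{(double map)}.
\]
The new letters have coefficient $1$. In both cases the first of them is $p$, and the second results from merging $\ov p$ with the two old letters. So $C_f$ has the words given in the introduction. For two bands, it keeps $m-1$ letters of $\sigma$, each with a minus sign, and it runs through $\tau$ backwards. Its scalar is therefore $-\lambda\mu^{-1}$.

\begin{theorem}\label{thm:single}
Let $d$ be the differential of $C_f$. The differential of $M_f$ is $d^g$, where
\begin{enumerate}
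\item $g=(1-[b,a])(1-[b',a'])$, if $f$ is a single map with $b\le a$ and $b'\le a'$;
\item $g=1-[b,a']$, if $f$ is a double map with $b\le a'$.
\end{enumerate}
In particular, if $f$ is singleton then $M_f$ is isomorphic to the complex of $C_f$.
\end{theorem}

\begin{proof}
By \eqref{eq:units}, conjugation by $g$ affects only the two new letters. In the two cases it gives
\begin{align*}
(1+[b,a])\,\bigl([a,b']+[b,a']\bigr)\,(1-[b',a'])&=-[a,a']+[a,b']+[b,b'],\\
(1+[b,a'])\,\bigl([a,b]+[a',b']\bigr)\,(1-[b,a'])&=-[a,a']+[a,b]+[a',b']+[b,b'].
\end{align*}
Both right-hand sides equal $-[a,a']+f+[b,b']$, as required. If $f$ is singleton, then the inequalities are strict, so $g$ is an automorphism over $\Lambda$.
\end{proof}

\section{Mapping cones and quasi-graph maps}\label{sec:quasi}

It remains to treat the single and double maps that represent a quasi-graph map. We use the notation of Section~\ref{sec:quasidef}. In particular, both $\sigma$ and $\tau$ are now read along the overlap, and they are cut at $u_0$ and $v_0$.

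\begin{theorem}\label{thm:quasi}
Let $f$ be a representative of a quasi-graph map. Then $M_f$ is isomorphic to the complex of $C_f$. This complex is
\begin{enumerate}
\item $P_{\sigma'\tau''}\oplus P_{\tau'\sigma''}$, if $\sigma$ and $\tau$ are strings;
\item $P_{\sigma'\tau\sigma''}$, if $\sigma$ is a string and $\tau$ is a band;
\item $P_{\tau'\sigma\tau''}$, if $\sigma$ is a band and $\tau$ is a string;
\item $B_{\sigma\tau,-\lambda\mu}$, if $\sigma$ and $\tau$ are bands.
\end{enumerate}
\end{theorem}

The relative orientation of $\sigma$ and $\tau$ is opposite to that of Section~\ref{sec:single}. This is why $\mu$ appears in place of $\mu^{-1}$.

\begin{proof}
If $f=\partial[x,y]$, then up to coefficients $C_f$ is obtained by exchanging the ports $x$ and $y$ in their letters. Exchanging $a_j$ and $b_j$ has the same effect as exchanging $a_j^*$ and $b_j^*$, up to renaming two nodes. When $\sigma_j=\tau_j$, exchanging $a_j^*$ and $b_j^*$ has the same effect as exchanging $a_{j-1}$ and $b_{j-1}$. So every representative gives the listed words, and for two bands the scalar is $-\lambda\mu$ by Section~\ref{sec:single}. All representatives also have isomorphic cones. We may therefore take the one at the left end of the overlap, $f=\partial[a_0^*,b_0^*]$.

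One factor of the matrix $g$ in Theorem~\ref{thm:single} is then $1-[b_0^*,a_0^*]$. If there is a second factor, it commutes with the first, and it is an automorphism over $\Lambda$ because the inequality in (G1) or (G2) for $b_0^*\prec a_0^*$ is strict. Moreover,
\[
(1-[b_0^*,a_0^*])\,\bigl(1+[b_0^*,a_0^*]+[b_0,a_0]\bigr)=1+[b_0,a_0],
\]
and the second factor on the left is an automorphism over $\Lambda$. Hence $M_f$ is isomorphic to the complex with differential $d^{\,1+[b_0,a_0]}$, where $d$ is the differential of $C_f$. It remains to check that Lemma~\ref{lem:slide} applies to the pair $(b_0,a_0)$ in $C_f$.

Let $\tilde\sigma$ and $\tilde\tau$ be the words read from $a_0$ and $b_0$ in $C_f$. If $\sigma$ is a string, then $\tilde\sigma=\sigma''$. If it is a band, then $\sigma_m$ now ends at $b_0^*$, so $\tilde\sigma=\sigma_1\cdots\sigma_m\tilde\tau$. The same holds with $\sigma$ and $\tau$ interchanged. We show by induction that $\tilde\sigma_j=\sigma_j$ and $\tilde\tau_j=\tau_j$ for $1\le j\le k+1$. The first equality is clear for $j\le m$. For $j>m$ we have $1\le j-m\le k$, and so
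\[
\tilde\sigma_j=\tilde\tau_{j-m}=\tau_{j-m}=\sigma_{j-m}=\sigma_j.
\]
The second equality is symmetric. (For two bands this is the familiar fact that $\sigma\tau$ and $\tau\sigma$ first differ where $\sigma^\infty$ and $\tau^\infty$ do.)

Thus $\tilde\tau$ and $\tilde\sigma$ agree for $k$ letters and then continue with $\tau_{k+1}$ and $\sigma_{k+1}$. The endpoint condition depends only on these two letters, so it holds because $b_k\prec a_k$. Lemma~\ref{lem:slide} now gives the result.
\end{proof}

Theorems~\ref{thm:graph}, \ref{thm:single} and \ref{thm:quasi} together prove the Theorem of the introduction.

\section{Examples}

We illustrate long overlaps and powers of bands over the algebra used in \cite[Ex.~1.2]{Addendum}. It has arrows $y_1,y_2\colon P(1)\to P(2)$ and $x_1,x_2\colon P(2)\to P(3)$, with $y_1x_2=y_2x_1=0$. Put $\xi=x_1\ov{x_2}$ and $\eta=\ov{y_1}y_2$, and let $r\ge1$. The bands $\xi$ and $\xi\eta^r$ have the overlap $\xi$, which goes all the way round the first of them.

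\begin{example}
Condition (G3) holds at both ends of the overlap, so there is a graph map $B_{\xi,\lambda}\to B_{\xi\eta^r,\mu}$ with $k=m=l=2$. By Theorem~\ref{thm:graph}(1), its cone is $B_{\eta^r,-\mu\lambda^{-1}}$. If $r\ne0$ in $\kk$, then by \eqref{eq:power} this is the sum of the $r$ band complexes $B_{\eta,\zeta}$ with $\zeta^r=-\mu\lambda^{-1}$. If $r$ is a power of the characteristic, it is indecomposable.
\end{example}

\begin{example}
Read in the other direction, the same overlap is a quasi-graph map $B_{\xi\eta^r,\mu}\rightsquigarrow B_{\xi,\lambda}$. Its representative at the left end is the double map with components $y_2$ and $x_2$. In the cycle $C_f$, the words read from $a_0$ and $b_0$ are $\xi\eta^r\xi\cdots$ and $\xi\xi\eta^r\cdots$. They separate after two letters, as the original bands do. By Theorem~\ref{thm:quasi}, the cone is $B_{\xi^2\eta^r,-\lambda\mu}$.
\end{example}

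\begin{thebibliography}{99}

\bibitem{ALP} K.~K. Arnesen, R. Laking, D. Pauksztello, \emph{Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra}, J. Algebra \textbf{467} (2016), 1--46.

\bibitem{AS} I. Assem, A. Skowro\'nski, \emph{Iterated tilted algebras of type $\widetilde A_n$}, Math. Z. \textbf{195} (1987), 269--290.

\bibitem{BM} V. Bekkert, H.~A. Merklen, \emph{Indecomposables in derived categories of gentle algebras}, Algebr. Represent. Theory \textbf{6} (2003), 285--302.

\bibitem{BD} I. Burban, Yu. Drozd, \emph{On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems}, arXiv:1706.08358.

\bibitem{CPS} \.I. \c{C}anak\c{c}\i, D. Pauksztello, S. Schroll, \emph{Mapping cones in the bounded derived category of a gentle algebra}, J. Algebra \textbf{530} (2019), 163--194.

\bibitem{Addendum} \.I. \c{C}anak\c{c}\i, D. Pauksztello, S. Schroll, \emph{Addendum and Erratum: Mapping cones for morphisms involving a band complex in the bounded derived category of a gentle algebra}, arXiv:2001.06435.

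\bibitem{Christ} M. Christ, \emph{Cluster theory of topological Fukaya categories}, arXiv:2209.06595.

\bibitem{FW} N.~J. Fine, H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{HKK} F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{HRW} J. Hanselman, J. Rasmussen, L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, arXiv:1604.03466.

\bibitem{KWZ} A. Kotelskiy, L. Watson, C. Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem{Opper} S. Opper, \emph{Spherical objects, transitivity and auto-equivalences of Kodaira cycles via gentle algebras}, arXiv:2011.08288.

\bibitem{OPS} S. Opper, P.-G. Plamondon, S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

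\bibitem{Zibrowius} C. Zibrowius, \emph{Peculiar modules for 4-ended tangles}, arXiv:1712.05050.

\end{thebibliography}

\end{document}
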